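\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Systems of Reflected BSDEs and\\ Dynkin Games without Markov Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system of reflected backward stochastic differential equations attached to a nonzero-sum Dynkin game in which each player prefers that somebody else stops. For zero-sum payoffs the system reduces to one equation with two barriers, and Markov data give a Markov solution. We prove that this fails for nonzero-sum payoffs, already in the classical setting. There is a two-player game with finite horizon, driven by a standard Brownian motion and with bounded $C^\infty$ payoffs, which has no Markov perfect equilibrium, even if arbitrary Markov randomization is allowed. The system is then solvable, but not by Markov strategies. The obstruction comes from semipolar sets which are not polar. For Hunt processes with a reference measure which satisfy Hunt's hypothesis, with or without jumps, we show that a Markov perfect equilibrium exists for any number of players.
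\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{{\em MSC2020 subject classifications.} Primary 60G40, 91A55; Secondary 60H10, 60J45, 60J57.}}

\section{Introduction}

This paper is about the existence of Markov solutions to systems of reflected backward stochastic differential equations (BSDEs) which describe nonzero-sum Dynkin games. Such solutions are the Markov perfect equilibria of the game. The question goes back to Bensoussan and Friedman \cite{BF}, who reduced it to a system of quasi-variational inequalities. It has recently been answered positively for time-homogeneous games driven by one-dimensional diffusions. We show that for games with finite horizon the answer is negative, and we locate the reason in the potential theory of the driving process.

The zero-sum case is well understood. The value of the game solves a BSDE with two reflecting barriers; see \cite{CK} for the Brownian filtration and Klimsiak \cite{K1,K2} for general filtrations. For Markov data there is a saddle point made of hitting times, whether or not the horizon is finite \cite{EP}. In the nonzero-sum case, equilibria of Markov type were obtained in \cite{CL,Na} under supermartingale conditions on the payoffs. Without such conditions one has Nash equilibria \cite{HZ} and, for unordered payoffs, $\varepsilon$-equilibria \cite{LS}, but these are not Markov. The results closest to ours are due to Christensen and Schultz \cite{CS} and to D\'ecamps, Gensbittel and Mariotti \cite{DGM}. They prove that a Markov perfect equilibrium in randomized stopping times exists when the state is a time-homogeneous linear diffusion and the payoffs are continuous. An example in \cite{DGM} shows that randomization may be necessary.

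Let $X$ be a Markov process, and suppose that player $i$ receives $g_{ij}(X_t)$ if player $j$ is the first to stop and does so at time $t$. We assume that $g_{ii}<g_{ij}$ for $i\ne j$, so the game is a war of attrition. In the zero-sum case this says that the lower barrier lies below the upper one. A strategy of player $i$ is a nonincreasing adapted process $m^i$, where $m^i_t$ is the conditional probability that he has not stopped by time $t$. For two players and horizon $T$, equilibria are the solutions of the system
\begin{gather}
Y^i_t=-\int_t^Tg_{ij}(X_r)\,dm^j_r+\int_t^TdK^i_r-\int_t^TdM^i_r,
\qquad Y^i_t\ge L^i_t:=m^j_tg_{ii}(X_t),\label{i1}\\
\int_0^T(Y^i_{t-}-L^i_{t-})\,dK^i_t=0,\qquad
\int_{[0,T]}(Y^i_t-L^i_t+K^i_t)\,dm^i_t=0,\label{i2}
\end{gather}
$\{i,j\}=\{1,2\}$, in which $m^1$ and $m^2$ have no common jumps before $T$. A Markov solution is a pair of multiplicative functionals of $X$ which solves the system for every starting point.

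Our main result, Theorem \ref{main}, concerns $X_t=(t,W_t)$, where $W$ is a standard Brownian motion in $\R^d$ and $d\ge1$ is arbitrary. We construct $C^\infty$ payoffs with bounded derivatives for which there is no Markov solution on any interval $[t,T]$, $t<T$. In particular, the existence theorems of \cite{CS,DGM} do not extend to finite horizon. The same game has an explicit subgame perfect equilibrium which depends on the path.

In this example there are dates at which the players would like to toss a common coin to decide who stops. A Markov profile can only replace the coin by an event $\{W_t\in A\}$. Seen from an earlier time, such an event can be almost fair, but it cannot be exactly fair at every point, since the heat semigroup is injective. We design a game on a bounded time interval which turns a small nonzero unfairness at its end into a small unfairness at its beginning. An infinite chain of such games forces the unfairness to vanish, which is impossible. The fact that rapidly oscillating equilibria converge to correlated ones is familiar in discrete time \cite{HRR,NR}, and there are discrete-time stochastic games without stationary equilibria \cite{Le,LM}. Here the strategies may depend on time, and the game is a two-player stopping game with nondegenerate noise.

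In the last two sections we show that the example depends on the slices $\{t\}\times\R^d$ being semipolar but not polar. Let $X$ be a Hunt process with a reference measure which satisfies Hunt's hypothesis, in the form (H4) below. Then, under the same assumptions on the payoffs, every game with finitely many players has a Markov perfect equilibrium (Theorem \ref{exist}). This covers jump processes associated with Dirichlet and semi-Dirichlet forms with absolutely continuous resolvents. Processes associated with such forms were the motivation of \cite{K1}. We do not claim that Hunt's hypothesis is necessary for each individual process.

We end with a comment on the analytic meaning of these results. If $\mathcal L$ is the generator of $X$, then a Markov solution of (\ref{i1}), (\ref{i2}) corresponds formally to
\[
\min\{-\mathcal Lu_i-(g_{ij}-u_i)\mu_j,\ u_i-g_{ii}\}=0,
\qquad \mu_i\mbox{ is carried by }\{u_i=g_{ii}\},
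\]
where $\mu_i$ is the stopping intensity of player $i$, a measure which may be infinite. The system of \cite{BF} is the case where $\mu_i$ takes only the values $0$ and $\infty$. Allowing general measures makes the elliptic problem solvable in the probabilistic sense. It does not do so for the heat operator, even with smooth data.

\section{Dynkin games and reflected BSDEs}

Let $X=(\Omega,\FF_t,X_t,\theta_t,P_x)$ be a Hunt process with lifetime $\zeta$ on a locally compact separable metric space $E$. We use the terminology of \cite{BG}. Functions on $E$ vanish at the cemetery $\Delta$, and $X_\infty=\Delta$. Recall that the filtration of a Hunt process is quasi-left continuous, so martingales do not jump at predictable times.

There are $N\ge2$ players. We are given discount rates $\alpha_i\ge0$ and continuous functions $g_{ij}:E\to\R$, and we put $G^{ij}_t=e^{-\alpha_it}g_{ij}(X_t)$, $G^{ij}_\infty=0$. The following conditions are assumed throughout.
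\begin{enumerate}
\item[(H1)] Under every $P_x$, each $G^{ij}$ is c\`adl\`ag, has no jumps at predictable times and tends to $0$ as $t\to\infty$, and $E_x\sup_t|G^{ij}_t|<\infty$.
\item[(H2)] $g_{ii}<g_{ij}$ on $E$ for $i\ne j$.
\end{enumerate}

A {\em strategy} is an adapted right-continuous nonincreasing process $m$ with values in $[0,1]$ which vanishes on $[\zeta,\infty)$. We set $m_{0-}=1$. Given a profile $\mathbf m=(m^1,\dots,m^N)$, player $j$ stops at $\sigma_j=\inf\{t:m^j_t\le\xi_j\}$. The devices $\xi_j$ are uniform on $(0,1)$ and independent of each other and of $X$. Let $\sigma=\min_j\sigma_j$. Player $i$ receives $\Pi_i=G^{ii}_\sigma$ if $\sigma_i=\sigma$. Otherwise he receives $\Pi_i=G^{ij}_\sigma$, where $j$ is the least index with $\sigma_j=\sigma$. For $N=2$ this is the convention of \cite{CS,DGM}. We write $J_i(x,\mathbf m)=E_x\Pi_i$.

\begin{definition}
A profile $\mathbf m$ is an {\em equilibrium at $x$} if no player $i$ can increase $J_i(x,\mathbf m)$ by replacing $m^i$ with another strategy. A strategy is {\em Markov} if it is a multiplicative functional, that is, for all $r\le t$,
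\[
m_t=m_r\,m_{r,t}\quad\mbox{a.s.},\qquad\mbox{where }m_{r,t}=m_{t-r}\circ\theta_r .
\]
A {\em Markov perfect equilibrium} is a profile of Markov strategies which is an equilibrium at every $x\in E$.
\end{definition}

Every strategy is a mixture of stopping times, so it suffices to consider deviations to stopping times. For a Markov strategy, $m_0$ is $P_x$-a.s.\ a constant, equal to $0$ or $1$.

\begin{proposition}\label{bsde}
Let $N=2$ and $\zeta\le T$. For $\{i,j\}=\{1,2\}$ put
\[
V^i_t=-\int_{(0,t]}G^{ij}_r\,dm^j_r,\qquad L^i_t=m^j_tG^{ii}_t .
\]
Let $(Y^i,M^i,K^i)$ be the solution under $P_x$ of the reflected BSDE with terminal value $0$, right-hand side $dV^i$ and lower barrier $L^i$. Then $\mathbf m$ is an equilibrium at $x$ if and only if, $P_x$-a.s., $m^1$ and $m^2$ have no common jump in $[0,\zeta)$ and
\[
\int_{[0,T]}(Y^i_t-L^i_t+K^i_t)\,dm^i_t=0,\qquad i=1,2.
\]
\end{proposition}

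\begin{proof}
By \cite[Section 2]{K1}, the solution exists and $Y^i+V^i=Y^i_0+M^i-K^i$ is the Doob--Meyer decomposition of the Snell envelope of $L^i+V^i$. Hence
\begin{align*}
J_i(x,\mathbf m)={}&(1-m^j_0)G^{ij}_0+Y^i_0
-E_x\int_{[0,T]}(Y^i_t-L^i_t+K^i_t)\,d(-m^i_t)\\
&-E_x\sum_{0\le t<\zeta}(G^{ij}_t-G^{ii}_t)\Delta m^1_t\Delta m^2_t .
\end{align*}
Both expectations are nonnegative. Player $i$ can make them arbitrarily small by taking a nearly optimal stopping time for $L^i+V^i$ and delaying it slightly to avoid the jumps of $m^j$. So $m^i$ is a best reply if and only if both vanish.
\end{proof}

\section{Games with finite horizon}

In this section $N=2$, $\alpha_1=\alpha_2=0$, $E=[0,T)\times\R^d$, and $X$ is the space-time Brownian motion. The payoffs are bounded and continuous on $[0,T]\times\R^d$ and vanish for $t=T$, so (H1) holds. We use calendar time. Under $P_{t,x}$ the Brownian motion $W$ starts from $x$ at time $t$, and $m^i_{r,r'}$ is the value at time $r'$ of the strategy $m^i$ started at time $r$. The heat semigroup is denoted by $\PP_t$, and the first coordinate of $x$ by $x^1$.

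\begin{lemma}\label{tools}
Let $\mathbf m$ be a Markov perfect equilibrium with payoffs $u_i(t,x)$, where $u_i(T,\cdot)=0$. Let $t<r\le T$ and $\{i,j\}=\{1,2\}$. For $t'<r$ put
\[
c(t')=\inf_{[t',r]\times\R^d}g_{ij},\qquad
w^r_i(t',y)=E_{t',y}\,[c(t')\wedge u_i(r,W_r)].
\]
Then the following hold under $P_{t,x}$.
\begin{enumerate}
\item[\rm(i)] $u_i(t,x)=E[\Pi_i;\sigma\le r]+E[u_i(r,W_r);\sigma>r]$.
\item[\rm(ii)] $u_i\ge g_{ii}$, and for every stopping time $\tau\ge t$,
\[
u_i(t,x)\ge E[c(t)\wedge g_{ii}(\tau,W_\tau);\tau<r]+E[c(t)\wedge u_i(r,W_r);\tau\ge r].
\]
In particular, $u_i(t,x)\ge w_i^r(t,x)$.
\item[\rm(iii)] $g_{ii}(\sigma,W_\sigma)\ge w^r_i(\sigma,W_\sigma)$ a.s.\ on $\{\sigma_i=\sigma<r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from multiplicativity and the Markov property at $r$. Stopping at once gives $u_i\ge g_{ii}$.

Suppose that player $i$ does not stop before $r$ and then restarts $m^i$ with a new device. If $\sigma_j<r$, he receives $g_{ij}(\sigma_j,W_{\sigma_j})$. If $\sigma_j=r$, he receives $g_{ij}(r,W_r)$, unless $m^i_{r,r}=0$, in which case he receives $g_{ii}(r,W_r)=u_i(r,W_r)$. If $\sigma_j>r$, his conditional payoff at time $r$ is $u_i(r,W_r)$. To get (ii), let him stop at $\tau$ on $\{\tau<r\}$ and act as just described otherwise.

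For (iii), let him follow $m^i$, except that he switches to the behaviour above when $\sigma_i<r$ and $g_{ii}<w^r_i$ at $(\sigma_i,W_{\sigma_i})$. His payoff changes only if this happens and $\sigma_i=\sigma$. On that event his conditional payoff at time $\sigma$ rises from $g_{ii}(\sigma,W_\sigma)$ to at least $w^r_i(\sigma,W_\sigma)$, by the strong Markov property of $W$. So the event has probability zero.
\end{proof}

We now define the payoffs. They are rescaled copies of one block $F=(F_{ij})$. For $k\ge16$ let
\[
\varepsilon_k=\exp(-8^k),\qquad\tau_k=16^{-k},\qquad
z_k-z_{k-1}=k^{-1/2}+(-1)^kk^{-3/4},\quad z_{15}=0 .
\]
The sets $I_k=(z_{k-1},z_k)+\Z$ are consecutive arcs which wind infinitely often around $\R/\Z$. Let $I'_k$ and $I''_k$ consist of the points of $I_k$ whose distance from its complement is at least $k^{-2}$ and $2k^{-2}$, respectively. Choose smooth functions $0\le\beta_k\le1$ of $(t,x^1)$ which vanish outside $(\tau_k/2,2\tau_k)\times I_k$, equal $1$ on $\{\tau_k\}\times I'_k$, and have derivatives of order $p$ bounded by $C_p16^{kp}$. Let $\kappa(t)=\exp(-t^{-1/4})$ for $t>0$ and $\kappa(t)=0$ for $t\le0$, and put
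\[
\kappa_i(t,x)=\kappa(t)-\sum_{k\ge16,\ k\equiv i\ (\mathrm{mod}\ 2)}\beta_k(t,x^1)\,(\kappa(t)-\varepsilon_k),\qquad i=1,2.
\]
The intervals $(\tau_k/2,2\tau_k)$ are disjoint, and on the $k$th of them $\varepsilon_k\le\kappa_i\le\kappa$. Thus $0<\kappa_i<1$ for $t>0$. Since $\kappa$ vanishes to infinite order at $0$, the functions $\kappa_i$ are $C^\infty$.

Let $\rho(t)=\exp(1-(1-t^2)^{-1})$ for $|t|<1$ and $\rho(t)=0$ otherwise. Then $\rho(0)=1$ and $\rho(t)\le(1-t^2)^+$. Let $0\le\chi\le1$ be smooth and supported in $(-1,1)$, with $\chi=1$ on $[0,1/2]$ and $\chi<1$ on $(-1,0)$. Define
\begin{align*}
F_{11}&=-2+\tfrac52\rho(t-1)+\chi(t-3)\,(2-\kappa_1(t-3,x)),& F_{12}&=1-2\rho(t-5),\\
F_{22}&=-2+\chi(t-3)\,(2-\kappa_2(t-3,x))+2\rho(t-5)\cos^2(\pi x^1),& F_{21}&=1-\rho(t-1).
\end{align*}
For $i\ne j$ we have $|F_{ij}|\le1$ and $-2\le F_{ii}\le F_{ij}-1/2$. Outside $0<t<6$ we have $F_{ii}=-2$ and $F_{ij}=1$.

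The block is meant to be read backwards in time. On $[4,6]$ a small loss of player 2 becomes a small loss of both players. On $[2,4]$ these losses make the players stop on alternate short arcs, so that each gets about $1/2$. On $[0,2]$ player 1 can secure $1/2$, which turns any remaining unfairness into a loss of player 2.

Put $\Lambda=10^6d$, $T_1=0$, $T_{n+1}=T_n+4^{-n}(6+\Lambda)$ and $T=\lim T_n$. Let $q_n\in(0,4^{-n}]$ be numbers to be chosen later, and set
\[
a_1=1,\qquad a_{n+1}=q_na_n,\qquad b_n=\tfrac12\sum_{k>n}a_k .
\]
Let $a(t)=a_n$ and $b(t)=b_n$ on the {\em active interval} $[T_n,T_n+6\cdot4^{-n}]$. Between active intervals we interpolate by rescaling a fixed smooth monotone step. Finally, let $g_{ij}(T,\cdot)=0$ and
\begin{equation}\label{payoff}
g_{ij}(t,x)=b(t)+a(t)F_{ij}(4^n(t-T_n),2^nx),\qquad T_n\le t\le T_{n+1}.
\end{equation}
On $[T_n,T_{n+1}]$ the derivatives of order $p\ge0$ are bounded by $C_p4^{np}a_n$, which tends to $0$. So $g_{ij}$ is $C^\infty$ on $[0,T]\times\R^d$ with bounded derivatives, and (H2) holds.

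Until Theorem \ref{main} we suppose that this game has a Markov perfect equilibrium. We first note that
\begin{equation}\label{quiet}
\mbox{a.s.\ player $i$ does not end the game at a point where $F_{ii}=-2$ in (\ref{payoff}).}
\end{equation}
Here ending the game means $\sigma_i=\sigma$. Indeed, $b_n-a_n$ increases to $0$. At such a point of the $n$th active interval, $g_{ii}=b_n-2a_n$, while all later values of $g_{ij}$ are at least $b_n-a_n$. Between this interval and the next one, $g_{ii}\le b_n-2a_{n+1}<b_{n+1}-a_{n+1}$, while all later values of $g_{ij}$ are at least $b_{n+1}-a_{n+1}$. So (\ref{quiet}) follows from Lemma \ref{tools}(iii) with $r=T$.

We measure time, space and payoffs in the units of the $n$th block:
\[
v^n_i(t,x)=\frac{u_i(T_n+4^{-n}t,2^{-n}x)-b_n}{a_n},\qquad e^n_i=v^n_i(0,\cdot)-\tfrac12 .
\]
By Brownian scaling, Lemma \ref{tools} holds for $0\le t<r\le6$ with $v^n$ and $F$ in place of $u$ and $g$. From now on $w^r_i$ and $\Pi_i$ refer to these units. All payoffs after $T_n$ are at most $b_n+a_n$, and never stopping gives at least $b_n-a_n$. Therefore $|v^n_i|\le1$. By (\ref{quiet}), Lemma \ref{tools}(i) and the identity $b_n=b_{n+1}+a_{n+1}/2$,
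\begin{equation}\label{link}
v^n_i(6,\cdot)=q_n\PP_\Lambda[e^{n+1}_i(2\,\cdot)].
\end{equation}

\begin{lemma}\label{nonzero}
For every $n$ we have $0\le e^n_1\le-e^n_2\le3/2$, and $e^n_2<0$ on a set of positive Lebesgue measure.
\end{lemma}

\begin{proof}
We omit $n$. Stopping at time $1$ gives player 1 at least $1/2$, so $e_1\ge0$. The sum $\Pi_1+\Pi_2$ is one of $F_{11}+F_{21}$, $F_{12}+F_{22}$ and $F_{11}+F_{22}$. On $[0,6]$ the first two are at most $1$, with equality only at $t=3$, and the third is at most $0$. By (\ref{link}), $v_1(6,\cdot)+v_2(6,\cdot)\le q_n<1$. Lemma \ref{tools}(i) now gives $e_1+e_2\le0$. It also shows that if $e_1(x)+e_2(x)=0$, then $P_{0,x}$-a.s.\ the game is ended at time $3$ by exactly one player.

Suppose that $e_2=0$ a.e. Then $e_1=0$ a.e. Hence, almost everywhere for the measure $\int P_{0,x}\,dx$, we have $m^2_{0,r}=1$ for $r<3$ and
\[
m^1_{0,3}(1-m^2_{0,3})+m^2_{0,3}(1-m^1_{0,3})=1 .
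\]
The last identity forces $m^2_{0,3}\in\{0,1\}$. By multiplicativity, $m^2_{0,3}=m^2_{r,3}$ for every $r<3$. So, up to null sets, $m^2_{0,3}$ is measurable with respect to the path on $[r,3]$ for every $r<3$. Under the measure above, the reversed path $(W_{3-t})_{t\le3}$ is again a Brownian motion. By Blumenthal's zero-one law, $1-m^2_{0,3}=\one_A(W_3)$ for a Borel set $A$. Since $F_{12}(3,\cdot)=1$ and $F_{11}(3,\cdot)=0$, we obtain $\PP_3\one_A=v_1(0,\cdot)=1/2$ a.e. But $\PP_3$ is injective on $L^\infty(\R^d)$, because the Fourier transform of its kernel has no zeros. Thus $\one_A=1/2$ a.e., which is absurd.
\end{proof}

In the next two lemmas $n$ is fixed and omitted. Put $h=-v_2(6,\cdot)$. By (\ref{link}) and Lemma \ref{nonzero},
\begin{equation}\label{signal}
0<h\le q_n\sup|e^{n+1}_2|<1,\qquad 0\le v_1(6,\cdot)\le h,
\end{equation}
and $h=\PP_\Lambda\varphi$ for some $0\le\varphi\le1$. Fix $x_0\in\R^d$ and write
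\[
s=h(x_0),\qquad R=8\sqrt{d\log(1/s)},\qquad B_k=\{y:|y-x_0|\le kR\}.
\]
The constants below, and the meaning of ``$s$ is small'', do not depend on $n$, $x_0$, the sequence $(q_n)$ or the equilibrium. The probability that $W$ moves by more than $R$ within six units of time is $O(s^5)$. H\"older's inequality with exponents $21/20$ and $21$, applied to the ratio of two heat kernels, gives
\[
h(y)\le h(y')^{20/21}\exp(10|y-y'|^2/\Lambda).
\]
We use this with $y'=x_0$ and with $y=x_0$. Since $10(6R)^2/\Lambda\le\frac1{40}\log(1/s)$, it follows that
\begin{equation}\label{harnack}
s^{11/10}\le h\le s^{9/10}\quad\mbox{on }B_6 .
\end{equation}

\begin{lemma}\label{amplify}
If $s$ is small, then $-s^{1/6}\le v_i(4,y)\le-s^{7/6}$ for $y\in B_4$ and $i=1,2$.
\end{lemma}

\begin{proof}
We work under $P_{4,y}$ and put $p=P(\sigma\le6)$. By (\ref{quiet}), on $\{\sigma\le6\}$ the game is ended by player 2 alone and $\sigma<6$. For $t\in[4,6)$ and $z\in B_5$ we have
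\begin{equation}\label{w6}
w^6_2(t,z)=-E_{t,z}h(W_6)\ge-2s^{9/10}.
\end{equation}
By Lemma \ref{tools}(iii), outside an event of probability $O(s^5)$, the game can end in $[4,6]$ only where $\rho(t-5)\cos^2(\pi x^1)\ge1-s^{9/10}$. At such points
\[
|t-5|\le s^{9/20},\qquad\operatorname{dist}(x^1,\Z)\le s^{9/20},\qquad F_{12}\le-1/2 .
\]
To reach one of them, $W^1$ must either be within $2s^{1/5}$ of $\Z$ at time $5-s^{9/20}$, or move by $s^{1/5}$ in the next $2s^{9/20}$ units of time. Hence $p\le Cs^{1/5}$.

Next we bound $p$ from below. Since $F_{22}\le0$, Lemma \ref{tools}(i) and (\ref{harnack}) give
\begin{equation}\label{upper}
v_2(4,y)\le-E[h(W_6);\sigma>6]\le-Eh(W_6)+ps^{9/10}+O(s^5).
\end{equation}
The event $H=\{F_{22}(5,W_5)\ge-\frac12s^{11/10}\}$ has probability at least $cs^{11/20}$. Apply Lemma \ref{tools}(ii) with $\tau=5$ on $H$ and $\tau=6$ elsewhere. This yields
\[
v_2(4,y)\ge-Eh(W_6)+E[h(W_6)+F_{22}(5,W_5);H]\ge-Eh(W_6)+cs^{33/20}-O(s^5).
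\]
Comparison with (\ref{upper}) shows that $p\ge cs^{3/4}$.

By Lemma \ref{tools}(i) and (\ref{signal}),
\[
-p\le v_1(4,y)\le-p/2+s^{9/10}+O(s^5).
\]
By (\ref{w6}) and the first inequality in (\ref{upper}),
\[
-2s^{9/10}\le v_2(4,y)\le-s^{11/10}(1-p-O(s^5)).
\]
The lemma follows from these inequalities and the two bounds on $p$.
\end{proof}

For small $s$ define the integer $l$ by $\varepsilon_{l+1}<s^{7/6}\le\varepsilon_l$. Then $l\to\infty$ as $s\to0$, and
\begin{equation}\label{levels}
2s^{1/6}<\varepsilon_{l-1},\qquad\varepsilon_{l+2}\le s^5,\qquad\log(1/s)\le8^{l+1}.
\end{equation}

\begin{lemma}\label{arcs}
If $s$ is small, then $w^3_1(t,x_0)>1/2$ for $t\in[0,2]$, and $w^3_2(2,x_0)\ge1/2-Cl^{-1/4}$.
\end{lemma}

\begin{proof}
Let $l'$ be the largest integer with $z_{l'}\le z_{l-1}+1$. The arcs $I_l,\dots,I_{l'}$ are disjoint. The number $l'-l$ is of order $l^{1/2}$, so $l'\le2l$. Fix $k$ with $l+2\le k\le l'$, let $i\equiv k\pmod2$, and let $j$ be the other player. We claim that
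\begin{equation}\label{win}
v_j(3,y)\ge1-O(s^3)\qquad\mbox{if }y\in B_1,\ y^1\in I''_k .
\end{equation}

Start the game at $(3+\tau_k,\bar y)$, where $\bar y\in B_2$ and $\bar y^1\in I'_k$. Let $H$ be the event that $W^1$ stays in $I_k$ up to time $3+2\tau_l$ and $W$ stays in $B_3$ up to time $4$. The probability that $W^1$ moves by $k^{-2}$ in time $2\tau_l$ is at most $4\exp(-16^l/(64l^4))$, which is $O(s^5)$ by (\ref{levels}). Thus $P(H^c)=O(s^5)$.

On $H$ we have $\kappa_j(t-3,W_t)\ge\varepsilon_{l-1}$ for $3+\tau_k\le t\le4$. Indeed, $\kappa(t-3)\ge\exp(-4^l)\ge\varepsilon_{l-1}$ for these $t$. The bumps $\beta_{k'}$ with $k'>k$ lie in the past, and $\beta_k$ does not occur in $\kappa_j$. Those with $l\le k'<k$ vanish along the path, because $I_{k'}\cap I_k=\emptyset$. On those with $k'<l$ we have $\kappa_j\ge\varepsilon_{k'}\ge\varepsilon_{l-1}$. Hence $F_{jj}\le-\varepsilon_{l-1}$ along the path.

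On the other hand, Lemma \ref{amplify} and (\ref{levels}) give $w^4_j\ge-2s^{1/6}>-\varepsilon_{l-1}$ on $[3,4)\times B_3$. By Lemma \ref{tools}(iii) and (\ref{quiet}), on $H\cap\{\sigma\le4\}$ the game is ended by player $i$ alone. In that case $\Pi_i\le0$ and $\Pi_j=1$. Therefore
\[
-s^5\le-\varepsilon_k=F_{ii}(3+\tau_k,\bar y)\le v_i(3+\tau_k,\bar y)
\le-s^{7/6}P(H,\sigma>4)+O(s^5).
\]
So $P(H,\sigma>4)=O(s^3)$, and $v_j(3+\tau_k,\bar y)\ge1-O(s^3)$. If $y$ is as in (\ref{win}), then under $P_{3,y}$ the point $W_{3+\tau_k}$ satisfies the conditions imposed on $\bar y$ with probability $1-O(s^5)$. Lemma \ref{tools}(ii) with $r=3+\tau_k$ proves (\ref{win}).

Now let $t\in[0,2]$. Under $P_{t,x_0}$ the law of $W^1_3$ modulo $1$ has a density $f$ with $c\le f\le C$ and $|f'|\le C$. Let $p_{\rm e}$ and $p_{\rm o}$ be the masses it gives to the unions of the arcs $I''_k$, $l+2\le k\le l'$, with $k$ even and with $k$ odd. The rest of $\R/\Z$ has length $O(l^{-1/2})$, so $p_{\rm e}+p_{\rm o}=1-O(l^{-1/2})$. For even $k$ in this range,
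\[
\int_{I''_k}f-\int_{I''_{k-1}}f=2k^{-3/4}f(z_{k-1})+O(l^{-1}),
\]
where the integrals are taken in $\R/\Z$. The number of such pairs is of order $l^{1/2}$, and unpaired arcs contribute $O(l^{-1/2})$. Hence $cl^{-1/4}\le p_{\rm e}-p_{\rm o}\le Cl^{-1/4}$.

Finally, $v_j(3,\cdot)\ge F_{jj}(3,\cdot)=0$ everywhere, $F_{12}=1$ on $[0,3]$, and $F_{21}=1$ on $[2,3]$. By (\ref{win}), $w^3_1(t,x_0)\ge p_{\rm e}-O(s^3)$, and for $t=2$ also $w^3_2(2,x_0)\ge p_{\rm o}-O(s^3)$. As $s^3=o(l^{-1/2})$, this proves the lemma.
\end{proof}

\begin{theorem}\label{main}
Let $d\ge1$ and $T>0$. There are functions $g_{ij}\in C^\infty([0,T]\times\R^d)$, $i,j=1,2$, bounded together with all their derivatives, such that
\[
g_{11}<g_{12},\quad g_{22}<g_{21}\quad\mbox{on }[0,T)\times\R^d,\qquad g_{ij}(T,\cdot)=0,
\]
and such that the game driven by a standard Brownian motion has no Markov perfect equilibrium. The same is true of its restriction to $[t,T]$ for every $t<T$.
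\end{theorem}

\begin{proof}
By scaling it suffices to treat the value of $T$ defined above. We take the payoffs (\ref{payoff}). For every $\eta>0$ there is $\delta(\eta)\in(0,\eta]$, independent of $n$ and of $(q_n)$, such that in any Markov perfect equilibrium
\begin{equation}\label{cont}
q_n\sup|e^{n+1}_2|\le\delta(\eta)\quad\Longrightarrow\quad\sup|e^n_2|\le\eta .
\end{equation}
Indeed, by (\ref{signal}) we have $0<s\le\delta(\eta)$ for every $x_0$. If $\delta(\eta)$ is small, then Lemma \ref{arcs} applies at every $x_0$ with $Cl^{-1/4}\le\eta$. Thus $w^3_1>1/2\ge F_{11}$ on $[0,2]\times\R^d$. By Lemma \ref{tools}(iii) and (\ref{quiet}), nobody stops in $[0,2]$. Consequently $v^n_2(0,\cdot)=\PP_2v^n_2(2,\cdot)\ge1/2-\eta$, which proves (\ref{cont}).

Let $\delta^{(n)}$ be the $n$th iterate of $\delta$, and choose
\[
q_n=\min\{4^{-n},\tfrac12\delta^{(n)}(1/n)\}.
\]
Suppose that there is a Markov perfect equilibrium on $[t,T]$, and fix $k$ with $T_k\ge t$. The arguments above apply to all blocks $n\ge k$. Since $|e^{n+1}_2|\le3/2$, (\ref{cont}) gives $\sup|e^n_2|\le\delta^{(n-1)}(1/n)$. Applying (\ref{cont}) to the blocks $n-1,\dots,k$ in turn, we get
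\[
\sup|e^k_2|\le\delta^{(k-1)}(1/n)\le1/n .
\]
As $n$ is arbitrary, $e^k_2=0$. This contradicts Lemma \ref{nonzero}.
\end{proof}

\begin{remark}
The game (\ref{payoff}) has a path-dependent equilibrium in stopping times. In the units of each block, let player 2 stop at time $3$ if $W^1_3>W^1_2$, and let player 1 stop then otherwise. Nobody stops at other times. Let $Z^i_t$ be $b_n$ plus $a_n$ times the conditional probability that the opponent of $i$ is chosen in block $n$, for $t$ up to time $3$ of that block, and let $Z^i_t=b_n$ from then until $T_{n+1}$. Stopped when the opponent stops, $Z^i$ is a bounded martingale which dominates $g_{ii}(t,W_t)$. It equals $g_{ij}$ when the opponent stops, equals $g_{ii}$ when $i$ is told to stop, and otherwise tends to $0$ at $T$. So no deviation is profitable after any history. By Proposition \ref{bsde}, the system (\ref{i1}), (\ref{i2}) is solvable in the Brownian filtration.
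\end{remark}

\begin{remark}
In Theorem \ref{main} the differences $g_{ij}-g_{ii}$ vanish at $t=T$. We do not know whether this can be avoided when the horizon is finite. It can be avoided for infinite horizon and a discount rate $\alpha>0$. Use blocks which are not rescaled in time or space, with $T_{n+1}=T_n+6+\Lambda_n$, $\Lambda_n\ge\Lambda$, and $a_n=e^{-\alpha T_n}$. Let $a$ and $b$ be smooth and nonincreasing, with $a(t)$ comparable to $e^{-\alpha t}$. Then the payoffs $e^{\alpha t}(b+aF_{ij})$ are bounded and smooth, and the differences in (H2) are bounded away from zero. The proof applies without change if $\Lambda_n$ grows fast enough.
\end{remark}

\section{Limits of Markov strategies}

We return to a general Hunt process, and denote its resolvent by $(U_\beta)$. In the rest of the paper we assume the following.
\begin{enumerate}
\item[(H3)] There is a probability measure $\nu$ on $E$ such that $\nu(B)=0$ if and only if $U_1\one_B\equiv0$.
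\item[(H4)] Semipolar sets are polar. Moreover, if $h$ is bounded and $1$-excessive and $\tau_n\uparrow\tau$ are stopping times, then $h(X_{\tau_n})\to h(X_\tau)$ a.s.\ on $\{\tau<\zeta\}$.
\end{enumerate}
The two parts of (H4) are classical forms of Hunt's hypothesis; see \cite[Section VI.4]{BG}. Both (H3) and (H4) hold for processes associated with regular Dirichlet or semi-Dirichlet forms whose resolvents are absolutely continuous with respect to the underlying measure. For the first part of (H4) see \cite{Fi,Si}; the second follows from the quasi-continuity of excessive functions. Isotropic stable processes are an example. The space-time Brownian motion satisfies (H3) but not (H4).

The first assertion of the next lemma is a compactness property due to Mokobodzki.

\begin{lemma}\label{excessive}
Let $h^n\le1$ be $1$-excessive functions. There are a subsequence, a $1$-excessive function $h$ and a Borel set $E_0$ with $\nu(E_0)=1$ such that $h^n\to h$ on $E_0$. Moreover, $h^n(X_\tau)\to h(X_\tau)$ in $P_x$-probability for every $x\in E_0$ and every stopping time $\tau$.
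\end{lemma}

\begin{proof}
Along a subsequence, $h^n\to\tilde h$ weakly$^*$ in $L^\infty(\nu)$. By (H3), $U_\beta h^n\to U_\beta\tilde h$ pointwise. Hence the functions $kU_{k+1}\tilde h$ are $1$-excessive and increase with $k$ to a $1$-excessive function $h\le\liminf h^n$. Also $U_1h=U_1\tilde h=\lim U_1h^n$. It follows that $U_1|h^n-h|\to0$. The measure $\nu U_1$ is equivalent to $\nu$, so a further subsequence converges to $h$ $\nu$-a.e.

Let $\mu$ be the law of $X_\tau$ on $\{0<\tau<\zeta\}$. By (H4), it does not charge semipolar sets. Let $h'$ be a weak limit point of $(h^n)$ in $L^2(\mu)$. There are convex combinations $\bar h^n$ of $h^n,h^{n+1},\dots$ which converge to $h'$ $\mu$-a.e. A decreasing limit of excessive functions agrees with its excessive regularization outside a semipolar set \cite[II.3.6]{BG}. Apply this to $\inf_{n\ge k}\bar h^n$. This function is at most $h$ $\nu$-a.e., so its regularization is at most $h$ everywhere. Thus $h'\le h$ $\mu$-a.e. Together with $\liminf h^n\ge h$, this gives $h^n\to h$ in $L^1(\mu)$.
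\end{proof}

Given $E_0$, we call a time $r\ge0$ {\em good} for $x$ if $P_x(X_r\in E\setminus E_0)=0$. By (H3), almost every $r$ is good. For a bounded Borel function $\lambda\ge0$, the strategy with {\em intensity} $\lambda$ is $m_t=\ell_t\one_{\{t<\zeta\}}$, where $\ell_t=\exp(-\int_0^t\lambda(X_r)\,dr)$.

For Brownian motion, the following compactness result goes back to Baxter, Dal Maso and Mosco \cite{BDM}. The idea of recovering the limit from the function $w$ below is taken from Dal Maso and Garroni \cite{DG}.

\begin{proposition}\label{compact}
Let $m^n$ be strategies with intensities $\lambda^n$. There are a subsequence, a Borel set $E_0$ with $\nu(E_0)=1$, a finely closed Borel set $S$, and a Markov strategy
\begin{equation}\label{form}
m_t=\one_{\{t<D\}}e^{-A_t},\qquad D=\zeta\wedge\inf\{t\ge0:X_t\in S\},
\end{equation}
with $A_0=0$ and $A$ finite and continuous on $[0,D)$, such that:
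\begin{enumerate}
\item[\rm(i)] $(m^n_t-m_t)\one_{\{D\ne t\}}\to0$ weakly in $L^2(P_x)$ for all $x\in E_0$ and $t\ge0$;
\item[\rm(ii)] $m_{r,t}\to m_t$ in $P_x$-probability as $r\downarrow0$ through good times, for all $x\in E$ and $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w^n(x)=E_x\int_0^\infty e^{-t}m^n_t\,dt$. The function $h^n=U_11-w^n=U_1(\lambda^nw^n)$ is $1$-excessive. Take $h$ and $E_0$ from Lemma \ref{excessive}, and put $w=U_11-h\ge0$ and $S=\{w=0\}$.

If $\tau_n\uparrow\tau$, then $E_xe^{-\tau_n}h(X_{\tau_n})\to E_xe^{-\tau}h(X_\tau)$. Here we use (H4) on $\{\tau<\zeta\}$ and the bound $h\le U_11$ on $\{\tau\ge\zeta\}$. So $h$ is a regular potential, and it is therefore the $1$-potential of a continuous additive functional $B$ \cite[Section IV.3]{BG}. Thus
\begin{equation}\label{wmart}
e^{-t}w(X_t)+\int_0^{t\wedge\zeta}e^{-r}\,dr-\int_0^te^{-r}\,dB_r
\end{equation}
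is a martingale. In particular, $w(X)$ has no jumps at predictable times. Hence the first times at which $w(X)\le1/k$ increase to $D$, and $A_t=\int_0^tw(X_r)^{-1}dB_r$ is finite for $t<D$. We define $m$ by (\ref{form}).

Fix $x\in E_0$. Take any subsequence along which $\ell^n$ converges weakly in $L^2(e^{-t}dt\otimes P_x)$. Some convex combinations $\bar\ell^n$ of its tails converge almost everywhere. By monotonicity, the limit has an adapted right-continuous nonincreasing version $\ell$, and a.s.\ $\bar\ell^n_t\to\ell_t$ at every continuity point $t>0$ of $\ell$. Let $Q$ be the c\`adl\`ag version of $E_x[\int_t^\infty e^{-r}\ell_r\one_{\{r<\zeta\}}dr\,|\,\FF_t]$. For a stopping time $\tau$,
\[
e^{-\tau}\ell^n_\tau w^n(X_\tau)=E_x\Big[\int_\tau^\infty e^{-r}m^n_r\,dr\,\Big|\,\FF_\tau\Big]\to Q_\tau\quad\mbox{weakly}.
\]
By Lemma \ref{excessive}, we may replace $w^n$ by $w$ on the left. Taking $\tau$ constant, we get $Q_t=e^{-t}\ell_tw(X_t)$ for a.e.\ $t$, and then for all $t$ by right continuity. Consequently, for every $\tau$,
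\begin{equation}\label{weak}
\ell^n_\tau\to\ell_\tau\quad\mbox{weakly on }\{w(X_\tau)>0\}.
\end{equation}
In particular, $\ell_0=1$ if $x\notin S$.

We show that $\ell$ is continuous on $[0,D)$. It does not jump there at a predictable time, because neither $Q$ nor $w(X)$ does. The set of $(t,\omega)$, $t>0$, at which $\bar\ell^n_t$ does not converge to $\ell_{t-}$ is predictable and has countable sections. So $\bar\ell^n_\tau\to\ell_{\tau-}$ a.s.\ on $\{\tau<\infty\}$ for every totally inaccessible $\tau$. By (\ref{weak}), $\ell_\tau=\ell_{\tau-}$ on $\{\tau<D\}$.

Since $w(X_D)=0$, the identity $Q_t=e^{-t}\ell_tw(X_t)$ remains true on $[0,D]$ if $\ell_D$ is replaced by $\ell_{D-}$. The process $Q_t+\int_0^{t\wedge\zeta}e^{-r}\ell_r\,dr$ is a martingale. Integrating by parts and using (\ref{wmart}), we get $w(X)\,d\ell+\ell\,dB=0$ on $[0,D)$, that is, $\ell=e^{-A}$ there. Moreover, $Q_D=0$ implies $\ell=0$ on $[D,\zeta)$. Hence $\ell_t\one_{\{t<\zeta\}}=m_t$, whatever the subsequence. Now (i) follows from (\ref{weak}) on $\{t<D\}$, and from $m^n_t\le\epsilon^{-1}\int_{t-\epsilon}^tm^n_r\,dr$ on $\{D<t-\epsilon\}$, $\epsilon>0$.

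For $x\notin S$, (ii) is clear from (\ref{form}). By (i), $w(y)=E_y\int_0^\infty e^{-t}m_t\,dt$ for $y\in E_0$. So for $x\in S$ and good $r\downarrow0$,
\[
E_x\int_r^\infty e^{-t}m_{r,t}\,dt=e^{-r}E_xw(X_r)\to w(x)=0 .
\]
Since $m_{r,t}$ is nonincreasing in $t$, this proves (ii).
\end{proof}

\section{Games under Hunt's hypothesis}

We first solve games in which the intensities are bounded by $n$, and then let $n\to\infty$. The main point is that the players remain conditionally independent in the limit.

Fix $x$. By a theorem of Bismut \cite{Bi}, a c\`adl\`ag adapted process of class (D) on $[0,\infty]$ without jumps at predictable times is the optional projection of a continuous, not necessarily adapted, process with integrable supremum. Let $C^{ij}$ be such a process for $G^{ij}$, and put
\[
\omega_\delta=\sum_{i,j}\sup_{|t-t'|\le\delta}|C^{ij}_t-C^{ij}_{t'}|.
\]
Then $E_x\omega_\delta\to0$ as $\delta\to0$. Let $\tau$ be a stopping time of the filtration enlarged by the devices, and let $H$ be bounded and known at time $\tau$. Conditioning on the devices gives
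\begin{equation}\label{bismut}
E_xHG^{ij}_\tau=E_xHC^{ij}_\tau .
\end{equation}

We write $\mathbf m^n\to\mathbf m$ if
\[
\prod_{j\in I}m^{j,n}_{t_j}\to\prod_{j\in I}m^j_{t_j}\quad\mbox{weakly in }L^2(P_x)
\]
for every set $I$ of players and almost all $(t_j)_{j\in I}$. Integrating in the variables $t_j$ shows that $(\sigma^n_1,\dots,\sigma^n_N)$ then converges stably in $[0,\infty]^N$, as in Baxter and Chacon \cite{BC}. We say that $\mathbf m$ has {\em no ties} if a.s.\ no two of the $m^j$ jump at the same time $t<\zeta$.

\begin{lemma}\label{payoffs}
If $\mathbf m^n\to\mathbf m$ and $\mathbf m$ has no ties, then $J_i(x,\mathbf m^n)\to J_i(x,\mathbf m)$.
\end{lemma}

\begin{proof}
Replace $G^{ij}_t$ by $\delta^{-1}\int_t^{t+\delta}G^{ij}_r\,dr$. By (\ref{bismut}), this changes the expected payoff of any profile by at most $E_x\omega_\delta$. The new processes are continuous on $[0,\infty]$ and vanish on $[\zeta,\infty]$. The payoff is then a function of $(\sigma_1,\dots,\sigma_N)$ which is continuous wherever the minimum is attained once or is at least $\zeta$. For $\mathbf m$ this is the case a.s. The payoff is dominated by an integrable variable, so the portmanteau theorem for stable convergence \cite{JM} applies. It remains to let $\delta\to0$.
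\end{proof}

\begin{lemma}\label{bounded}
For every $n$ there are intensities $\lambda^n_j:E\to[0,n]$ whose payoffs $u^n_i$ satisfy
\begin{equation}\label{bang}
\lambda^n_i=n\ \mbox{ on }\{u^n_i<g_{ii}\},\qquad\lambda^n_i=0\ \mbox{ on }\{u^n_i>g_{ii}\}.
\end{equation}
Suppose that the game starts at a stopping time $\tau$ and that the other players use these intensities. Then no progressive intensity with values in $[0,n]$ gives player $i$ a conditional payoff greater than $e^{-\alpha_i\tau}u^n_i(X_\tau)$.
\end{lemma}

\begin{proof}
The set $\mathcal K=L^\infty(\nu;[0,n]^N)$ is convex, compact and metrizable in the weak$^*$ topology. Let $u(\lambda)$ be the vector of payoffs for $\lambda\in\mathcal K$. If $\phi_k\to0$ weakly$^*$, then $U_1\phi_k\to0$ boundedly by (H3). Hence, for every $t$,
\[
E_x\Big(\int_t^\infty e^{-r}\phi_k(X_r)\,dr\Big)^2=2e^{-2t}E_xU_2(\phi_kU_1\phi_k)(X_t)\to0 .
\]
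Integration by parts gives $\int_0^t\phi_k(X_r)\,dr\to0$ in probability. By Lemma \ref{payoffs}, $u(\lambda)(x)$ is continuous in $\lambda$ for each $x$. Assign to $\lambda$ the set of elements of $\mathcal K$ which satisfy (\ref{bang}) $\nu$-a.e., with $u(\lambda)$ in place of $u^n$. This correspondence has a closed graph and nonempty convex values. It has a fixed point by the Kakutani--Fan--Glicksberg theorem. After a change on a $\nu$-null set, (\ref{bang}) holds everywhere.

Let $Y_t=e^{-\alpha_it}u^n_i(X_t)$. By the strong Markov property and integration by parts, $Y+\sum_j\int_0^\cdot\lambda^n_j(X_r)(G^{ij}_r-Y_r)\,dr$ is a local martingale. Suppose that player $i$ uses an intensity $\lambda'_t$, and let $\ell'$ be the resulting probability that nobody has stopped. Then
\[
\ell'_tY_t+\int_\tau^t\ell'_r\Big(\lambda'_rG^{ii}_r+\sum_{j\ne i}\lambda^n_j(X_r)G^{ij}_r\Big)dr,\qquad t\ge\tau,
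\]
has drift $\ell'(\lambda'-\lambda^n_i(X))(G^{ii}-Y)$, which is nonpositive by (\ref{bang}). By (H1), this process is of class (D) and $Y_t\to0$. The last assertion follows.
\end{proof}

For a nonempty set $I$ of players, let $\ell^{I,n}$ and $m^{I,n}$ correspond to the intensity $\sum_{j\in I}\lambda^n_j$. Apply Proposition \ref{compact} to all $I$, with a common subsequence and a common set $E_0$. We denote the limiting objects by $m^I,S_I,D_I,A^I$, and write $j$ for $\{j\}$ and $-i$ for the complement of $\{i\}$.

We think of player $j$ as making attempts to stop at the points of a Cox process with intensity $\lambda^n_j(X)$. For $r<t$, the conditional probability given $X$ that an attempt of $i$ in $(r,t]$ is followed within $(r,t]$ by an attempt of another player is
\[
p^{i,n}_{r,t}=\int_r^t\lambda^n_i(X_v)\,\ell^{i,n}_{r,v}\,(1-\ell^{-i,n}_{v,t})\,dv .
\]
Put $\gamma_t=\min_{i\ne j}\inf_{v\le t}(G^{ij}_v-G^{ii}_v)$. By (H2), $\gamma_t>0$ on $\{t<\zeta\}$, and $\gamma_t=0$ elsewhere.

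\begin{lemma}\label{cluster}
If $H\ge0$ is bounded and $\FF_r$-measurable, then as $n\to\infty$,
\[
E_x[H\gamma_t\,p^{i,n}_{r,t}]\le E_x[H(1-\ell^{i,n}_{r,t})\,\omega_{2(t-r)}]+o(1).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first attempt of $i$ after $r$, and let $H'=H\one_{\{\tau\le t\}}$. On $\{\tau\le t\}$ we have $\lambda^n_i(X_\tau)>0$ a.s., so $u^n_i(X_\tau)\le g_{ii}(X_\tau)$. Start the game at $\tau$, with player $i$ using intensity $0$ up to $t$ and intensity $n$ afterwards. Let $\tau'$ be the time at which it ends. By Lemma \ref{bounded} and (H2),
\[
E_xH'G^{ii}_\tau\ge E_xH'\Pi_i\ge E_xH'G^{ii}_{\tau'}+E_x[H\gamma_t\,p^{i,n}_{r,t}].
\]
On $\{\tau\le t\}$ we have $\tau'-\tau\le2(t-r)$, except on an event of probability at most $e^{-n(t-r)}$. Now apply (\ref{bismut}) at $\tau$ and at $\tau'$.
\end{proof}

\begin{proposition}\label{independent}
The sets $S_1,\dots,S_N$ are disjoint, and $m^I=\prod_{j\in I}m^j$ $P_x$-a.s.\ for every $I$ and every $x\in E$.
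\end{proposition}

\begin{proof}
Suppose that $x\in S_i\cap S_j$ with $i\ne j$. For good times $0<r<r'<t$ we have
\[
p^{i,n}_{r,t}\ge1-m^{i,n}_{r,r'}-m^{j,n}_{r',t}\quad\mbox{on }\{t<\zeta\}.
\]
Let $r<r'/2$ and $r'<t/2$. By Proposition \ref{compact}(i) and monotonicity,
\[
\limsup_nE_x(m^{i,n}_{r,r'}+m^{j,n}_{r',t})\le E_x(m^i_{r,r'/2}+m^j_{r',t/2}).
\]
By Proposition \ref{compact}(ii), the right-hand side tends to $0$ if we let $r\downarrow0$ and then $r'\downarrow0$. Lemma \ref{cluster} therefore gives $E_x(\gamma_t\wedge1)\le E_x\omega_{2t}$. For small $t$ this contradicts (H2).

For the second assertion, let $I,I'$ be disjoint and $K=I\cup I'$. By Proposition \ref{compact}(ii), it suffices to prove the relations below for $x\in E_0$. The inequalities
\[
m^{I,n}+m^{I',n}-1\le m^{K,n}\le m^{I,n}\wedge m^{I',n}
\]
pass to the limit. At time $0$ the limiting inequalities give $S_K=S_I\cup S_{I'}$, so $D_K=D_I\wedge D_{I'}$. It remains to show that $A^K=A^I+A^{I'}$ on $[0,D_K)$.

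For almost every $t$, all rational multiples of $t$ are good for $x$. Fix such a $t$ and an integer $M$, and put $t_k=kt/M$. Below, a subscript $[k]$ refers to the interval $(t_k,t_{k+1}]$, $0\le k<M$. The conditional probability that both groups make an attempt in this interval is
\[
c^n_k=1-\ell^{I,n}_{[k]}-\ell^{I',n}_{[k]}+\ell^{K,n}_{[k]},\qquad\mbox{and}\qquad
0\le c^n_k\le\sum_{i\in K}p^{i,n}_{[k]} .
\]
Apply Lemma \ref{cluster} on each interval with $H=m^K_{t_k}\ge m^K_t$. We have $1-\ell^{i,n}_{[k]}\le1-m^{K,n}_{[k]}$ for $i\in K$, and every weak limit point of $m^{K,n}_{[k]}$ is at least $m^K_{[k]}$. Hence
\[
\limsup_nE_x\Big[\gamma_tm^K_t\sum_kc^n_k\Big]
\le NE_x\Big[\omega_{2t/M}\sum_km^K_{t_k}(1-m^K_{[k]})\Big]\le NE_x\omega_{2t/M},
\]
since the last sum telescopes. On $\{t<D_K\}$, the sum $\sum_kc^n_k$ converges weakly to the nonnegative variable
\[
\sum_k\big(1-e^{-A^I_{[k]}}-e^{-A^{I'}_{[k]}}+e^{-A^K_{[k]}}\big),
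\]
where $A_{[k]}$ denotes the increment of $A$. By continuity, this tends to $A^I_t+A^{I'}_t-A^K_t$ as $M\to\infty$. By Fatou's lemma, the limit vanishes a.s.\ on $\{t<D_K\}$.
\end{proof}

\begin{theorem}\label{exist}
Assume {\rm(H1)--(H4)}. Then the game has a Markov perfect equilibrium. Its strategies are of the form {\rm(\ref{form})}, with pairwise disjoint stopping sets $S_1,\dots,S_N$.
\end{theorem}

\begin{proof}
We show that $\mathbf m=(m^1,\dots,m^N)$ is an equilibrium at an arbitrary $x\in E$. Let $r>0$ be good for $x$. Let $\mathbf m^{n,r}$ and $\mathbf m^r$ be the profiles in which nobody stops before $r\wedge\zeta$, and player $j$ then uses $m^{j,n}_{r,\cdot}$ and $m^j_{r,\cdot}$, respectively. The sets $S_j$ are disjoint and finely closed, so $\mathbf m^r$ and $\mathbf m$ have no ties. By Proposition \ref{compact}(ii), $\mathbf m^r\to\mathbf m$ as $r\downarrow0$ through good times.

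We check that $\mathbf m^{n,r}\to\mathbf m^r$ as $n\to\infty$. Factors with $t_j<r$ do not depend on $n$. So let $t_j>r$, $j\in I$, be distinct times, and list them as $r_1<r_2<\cdots$. With $r_0=r$ and $I_k=\{j\in I:t_j\ge r_k\}$,
\[
\prod_{j\in I}m^{j,n}_{r,t_j}=\prod_km^{I_k,n}_{r_{k-1},r_k}.
\]
For almost all $(t_j)$, each $r_k$ is good and $P_x(D_{I_k}\circ\theta_{r_{k-1}}=r_k-r_{k-1})=0$. By Proposition \ref{compact}(i), the conditional expectation given $\FF_{r_{k-1}}$ of the $k$th factor times any bounded variable $Z\circ\theta_{r_{k-1}}$ then converges a.s. The preceding factors are $\FF_{r_{k-1}}$-measurable. By induction, the product converges weakly to $\prod_km^{I_k}_{r_{k-1},r_k}$. This equals $\prod_{j\in I}m^j_{r,t_j}$ by Proposition \ref{independent}.

Let $\tau$ be a stopping time, and fix a sequence of good times $r\downarrow0$. Write $(\tau,\mathbf m)$ for the profile $\mathbf m$ in which player $i$ stops at $\tau\wedge\zeta$ instead. For all but countably many $\epsilon>0$, the profiles $(\tau+\epsilon,\mathbf m^r)$ and $(\tau+\epsilon,\mathbf m)$ have no ties. Let $r<\epsilon$. By Lemma \ref{bounded}, player $i$ does not gain against $\mathbf m^{n,r}$ by using the intensity $n\one_{\{t>\tau+\epsilon\}}$. Let $n\to\infty$ and then $r\downarrow0$. By Lemma \ref{payoffs},
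\[
J_i(x,(\tau+\epsilon,\mathbf m))\le J_i(x,\mathbf m).
\]
As $\epsilon\downarrow0$, the left-hand side tends to the payoff from stopping at $\tau$, except that player $i$ receives $G^{ij}_\tau$ instead of $G^{ii}_\tau$ when he ties with a player $j$. By (H2), this limit is at least $J_i(x,(\tau,\mathbf m))$. Thus no deviation is profitable.
\end{proof}

\end{document}
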